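\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\dist}[1]{\left\|#1\right\|}

\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Sums of real numbers generated in real time\\ by cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real number is real-time in base $b$ if its digits can be read, one per step, in a cell of a cellular automaton started on a finite configuration. Castronuovo, Dennunzio and Margara showed that all algebraic numbers are real-time, and asked whether the real-time numbers are closed under addition.
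We show that they are not: the only translations that preserve them are those by $b$-adic rationals, and the digits of a sum need not even be primitive recursive. The sums of two real-time numbers nevertheless form a $\Q$-vector space. This space does not depend on the base, and those of its elements that are not real-time are Liouville numbers. We also determine the changes of base and the rational multipliers that preserve real time.
\end{abstract}

\section*{Introduction}

Digits are produced from left to right, whereas carries travel from right to left. A class of real numbers defined by a machine that produces digits therefore has no obvious reason to be closed under addition. For finite automata all is well: \cite{lehr1993} proved that the numbers whose expansion in base $b$ is $k$-automatic form a vector space over $\Q$. What happens when the digits come from a cellular automaton?

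Let us fix the vocabulary. A cellular automaton is a map $F:Q^\Z\to Q^\Z$, with $Q$ finite, given by a local rule of some finite radius. It always comes with a quiescent state, that is, a state whose uniform configuration is fixed by $F$. A configuration is finite if almost all its cells are quiescent.

\begin{defi}\label{def:rt}
A sequence $(u_n)_{n\geq 1}$ with values in a finite set $\Gamma$ is \emph{real-time} if there are a cellular automaton $F$, a finite configuration $\gamma$ and a map $\tau:Q\to\Gamma$ such that $u_n=\tau(F^n(\gamma)_0)$ for all $n\geq1$.
For an integer $b\geq 2$, $\RT_b$ is the set of numbers
\[
a+\sum_{n\geq1}u_nb^{-n},
\]
where $a\in\Z$ and $(u_n)$ is a real-time sequence with values in $\{0,\ldots,b-1\}$.
\end{defi}

This is the class introduced by \cite{cdm2026}. They require $\gamma$ to have a single non-quiescent cell, but that makes no difference: one can add a seed state, and let each cell that sees the seed take the value it has in $F(\gamma)$.

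By the $n$-th digit of $x$ in base $b$ we mean $\floor{b^nx}\bmod b$. A number outside $\Z[1/b]$ has only one expansion, and eventually constant sequences are real-time. Hence $x\in\RT_b$ if and only if its sequence of digits is real-time. The following was known about real-time sequences and numbers.

\begin{itemize}
\item The characteristic sequence of the primes is real-time, by \cite{fischer1965}. Many more examples are given by \cite{mazoyer1999} and \cite{marcovici2018}.
\item By \cite{cole1969}, $\RT_b$ contains the numbers computed in real time by multitape Turing machines, in the sense of \cite{hartmanis1965}.
\item \cite{cdm2026} proved that $\RT_b$ contains $e$, the numbers with a morphic expansion, and all real algebraic numbers. One of the problems they leave open is whether $\RT_b$ is closed under addition.
\end{itemize}

Our first result answers this question in the negative. Say that a family $(\varphi_k)_{k\geq1}$ of integer sequences is \emph{computable} if $(k,n)\mapsto\varphi_k(n)$ is a total computable function. The real-time sequences of digits form such a family, since we can list the triples $(F,\gamma,\tau)$ and simulate each of them. So do the primitive recursive sequences.

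\begin{thm}\label{thm:translation}
Let $b\geq2$ and $y\in\R$. Then $y+\RT_b\subseteq\RT_b$ if and only if $y\in\Z[1/b]$.
Moreover, for every $y\in\RT_b\setminus\Z[1/b]$ and every computable family $(\varphi_k)$, there exists $x\in\RT_b$ such that the sequence of digits of $x+y$ in base $b$ is none of the $\varphi_k$.
\end{thm}

For instance, $\RT_2$ is not closed under adding $1/3$. Our second result says that one addition creates all the numbers that further additions could create, and that the new numbers are exceptional. Recall that an irrational number $x$ is a Liouville number if for every $C$ there is a fraction $a/q$ with $q\geq2$ and $|x-a/q|<q^{-C}$.

\begin{thm}\label{thm:sums}
The set $\Sg=\RT_b+\RT_b$ does not depend on $b$, and it is a vector space over $\Q$. Every element of $\Sg\setminus\RT_b$ is a Liouville number.
\end{thm}

The class $\RT_b$ itself does depend on the base, and we can say exactly how. The same argument settles multiplication by rationals.

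\begin{thm}\label{thm:bases}
Let $b,c\geq2$ be integers, and let $s/t$ be a nonzero fraction in lowest terms.
\begin{enumerate}
\item $\RT_b\subseteq\RT_c$ if and only if every prime factor of $c$ divides $b$.
\item $\frac{s}{t}\,\RT_b\subseteq\RT_b$ if and only if every prime factor of $s$ divides $b$.
\end{enumerate}
\end{thm}

The proofs are elementary, and they have classical precedents for much slower machines. The idea of hiding a difficult bit in a long carry goes back to \cite{specker1949}, for primitive recursive expansions; see \cite{ko1983} for polynomial time. The divisibility condition on bases appears, again for primitive recursive expansions, in the work of \cite{mostowski1957} and \cite{lachlan1963}. In those settings the machine can stop and compute before giving a digit. Here it must deliver one digit at every step, in whichever base is asked for.

Section~\ref{sec:sequences} collects three closure properties of real-time sequences. Theorem~\ref{thm:translation} is proved in Section~\ref{sec:translations}. Section~\ref{sec:signed} introduces signed digits and proves Theorem~\ref{thm:sums}. The two threads are brought together in Section~\ref{sec:bases}, which contains the proof of Theorem~\ref{thm:bases}.

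\section{Real-Time Sequences}\label{sec:sequences}

Running two automata side by side shows that a pair of real-time sequences is real-time. So is any letter-to-letter image of a real-time sequence. We use both facts without further mention. Letters can also be read several at a time.

\begin{prop}\label{prop:blocks}
Let $(u_n)$ be real-time, and let $\lambda\geq1$ and $\kappa\geq0$ be integers. Then the sequence of words $w_n=u_{\lambda(n-1)+1}\cdots u_{\lambda n+\kappa}$ is real-time.
\end{prop}

\begin{proof}
The word $w_n$ is a fixed function of the cells of $F^{\lambda(n-1)}(\gamma)$ that lie within a fixed distance of the origin. Run $F^\lambda$ on a first track. At each step, let every cell write on a second track the value of that function on its neighborhood in the first track, as it was before the step. At time $n$, the second track of cell $0$ contains $w_n$.
\end{proof}

Most of our constructions are easier to describe with Turing machines. These are deterministic, with finitely many tapes and finitely many heads on each tape. We rely on two classical simulation results, in which ``real time'' means that the simulator receives each input letter, and delivers each output letter, at the same step as the simulated machine.

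\begin{itemize}
\item A Turing machine with several heads per tape can be simulated in real time by a multitape machine with one head per tape \citep{fmr1972}.
\item A multitape Turing machine can be simulated in real time by an iterative array, that is, by a cellular automaton in which a distinguished cell handles the input and the output \citep{cole1969}.
\end{itemize}

\begin{prop}\label{prop:turing}
Let $(u_n)$ be real-time. Let $M$ be a Turing machine that reads $(u_n)$ from a one-way input tape and prints a sequence $(v_n)$ on a one-way output tape. Suppose there is an integer $C$ such that, for every $n$, the letter $v_n$ is printed within the first $Cn$ moves. Then $(v_n)$ is real-time.
\end{prop}

\begin{proof}
A tape with a writing head and a reading head is a queue. Consider the machine $M'$ that works in rounds as follows. In round $n$, it receives the word $u_{C(n-1)+1}\cdots u_{Cn}$ and appends it to a first queue. It then performs $C$ moves of $M$, which takes its input from the first queue and appends its output to a second one. Finally it removes one letter from the second queue and delivers it.

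During its first $Cn$ moves, $M$ reads at most $Cn$ letters and prints at least $n$. So $M$ never lacks input, and $M'$ delivers $v_n$ in round $n$. We may assume that all rounds take the same number $C'$ of moves.

Simulate $M'$ by an iterative array, and compose $C'$ consecutive steps of the array into one step of a cellular automaton of larger radius. By Proposition~\ref{prop:blocks}, its input words can be supplied to cell $0$, one per step, by an automaton running on another track. The resulting automaton shows $v_n$ in cell $0$ at time $n$.
\end{proof}

The use of a queue to regulate an irregular output is found in \cite{fmr1970} for Turing machines; a version for cellular automata is Theorem~7.5 of \cite{cdm2026}. Proposition~\ref{prop:turing} allows us to change, insert or delete finitely many terms, to apply a finite transducer that writes one letter per letter read, and to spell out a real-time sequence of words of fixed length letter by letter. In particular, $\RT_{b^\lambda}=\RT_b$.

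The third property makes real use of parallelism. It says that a real-time sequence can serve as the initial configuration of a one-way automaton.

\begin{prop}\label{prop:row}
Let $(u_n)$ be a real-time sequence over $\Gamma$, and let $g:\Gamma^2\to\Gamma$. For $i\geq0$ and $j\geq1$, define
\[
A(0,j)=u_j,\qquad A(i+1,j)=g\bigl(A(i,j),A(i,j+1)\bigr).
\]
Then $(A(n-1,1))_{n\geq1}$ is real-time.
\end{prop}

\begin{proof}
Take an automaton that generates $(u_n)$, mark cell $0$, and add to each cell three registers $\alpha,\alpha',\beta$, all blank at time $0$. Their contents in cell $i$ at time $s\geq1$ are defined by
\begin{align*}
\alpha(s,i)&=\begin{cases}u_s&\text{if $i=0$},\\ g\bigl(\alpha'(s-1,i-1),\alpha(s-1,i-1)\bigr)&\text{otherwise},\end{cases}\\
\alpha'(s,i)&=\alpha(s-1,i),\\
\beta(s,i)&=\begin{cases}\alpha(s,i)&\text{if $\alpha(s,i)$ is not blank and $\alpha'(s,i)$ is blank},\\ \beta(s-1,i+1)&\text{otherwise},\end{cases}
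\end{align*}
where $g$ returns a blank if one of its arguments is blank. This is a local rule, and it leaves the blank background quiescent.

By induction on $s$, we have $\alpha(s,i)=A(i,s-2i)$ when $i\geq0$ and $s>2i$, and $\alpha(s,i)$ is blank otherwise. The first case in the definition of $\beta$ thus occurs exactly when $i\geq0$ and $s=2i+1$, and it gives $\beta(2i+1,i)=A(i,1)$. This value then moves one cell to the left at each step. It is not overwritten, because $2i+1+j\neq2(i-j)+1$ for $j\geq1$. Hence $\beta(3i+1,0)=A(i,1)$. The sequence $(\beta(s,0))_{s\geq1}$ is real-time, and we conclude by Proposition~\ref{prop:blocks} with $\lambda=3$.
\end{proof}

\section{Translations}\label{sec:translations}

\subsection{First Example}

Let $b=2$ and $y=1/3$. Start from $2/3=0.101010\ldots$ and flip the digits at a few distant positions $n_1<n_2<\cdots$ to obtain a number $x$. Turning a $0$ into a $1$ at position $n$ adds $2^{-n}$, and the opposite flip subtracts it. Therefore
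\[
x+\frac13=1+\sum_{k\geq1}\varepsilon_k2^{-n_k},\qquad \varepsilon_k\in\{-1,+1\}.
\]
Here is what happens when the first flips are at positions $2$, $7$ and $16$.
\[
\begin{array}{r|cccccccccccccccc}
n&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\
\hline
2/3&1&0&1&0&1&0&1&0&1&0&1&0&1&0&1&0\\
x&1&\mathbf{1}&1&0&1&0&\mathbf{0}&0&1&0&1&0&1&0&1&\mathbf{1}\\
x+1/3&0&0&\mathbf{1}&1&1&1&1&\mathbf{0}&0&0&0&0&0&0&0&?
\end{array}
\]
The digit of $x+1/3$ at position $3$ reveals the direction of the flip at position $7$, and the digit at position $8$ reveals that of the flip at position $16$. The machine that produces $x$ can postpone the next flip for as long as it likes, since meanwhile it only has to write $1010\ldots$ A machine that produces $x+1/3$ must announce the direction of that flip at once.

\subsection{General Case}

The following lemma turns this observation into a diagonal argument. The set $P_n$ lists the flips that are allowed at position $n$.

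\begin{lemma}\label{lem:diagonal}
Let $m\geq2$ and let $(\varphi_k)$ be a computable family. Let $(P_n)$ be a real-time sequence of subsets of $\{-1,+1\}$ in which each sign occurs infinitely often. Then there are positive integers $n_k$ and signs $\varepsilon_k\in P_{n_k}$, for $k\geq1$, with the following properties.
\begin{enumerate}
\item For all $k$, $n_{k+1}\geq2n_k+2$.
\item The sequence $(e_n)$, defined by $e_{n_k}=\varepsilon_k$ and $e_n=0$ at all other positions, is real-time.
\item The sequence of digits in base $m$ of $z=\sum_{k\geq1}\varepsilon_km^{-n_k}$ is none of the $\varphi_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We describe a machine that reads $P_n$ and prints $e_n$ in round $n$, with a bounded number of moves per round. It keeps a log of its output on a tape, and it prints $0$ unless we say otherwise.

The first time it reads a set $P_n$ containing $+1$, it prints $+1$; this defines $n_1$ and $\varepsilon_1$. After printing $\varepsilon_k$, it starts a background computation, of which it performs one move per round. This computation clears its work tapes, recovers $k$ and $n_k$ from the log with a separate head, evaluates $\varphi_k(n_k+1)$, and then idles for at least $n_k+2$ moves. It sets
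\begin{equation}\label{eq:sign}
\varepsilon_{k+1}=\begin{cases}-1&\text{if $\varphi_k(n_k+1)=0$},\\+1&\text{otherwise}.\end{cases}
\end{equation}
Once it has ended, the machine waits for the next $n$ such that $\varepsilon_{k+1}\in P_n$ and prints $\varepsilon_{k+1}$, which defines $n_{k+1}$. Each stage terminates, since $(k,n)\mapsto\varphi_k(n)$ is total and both signs are allowed infinitely often. The first property holds by construction, and the second follows from Proposition~\ref{prop:turing}.

For the third, write $m^{n_k}z=N+\theta$, where $N$ is an integer and $\theta=\sum_{j>k}\varepsilon_jm^{n_k-n_j}$. Consecutive $n_j$ differ by at least $2$. The first term of $\theta$ is therefore at most $m^{-2}$ in absolute value, and the remaining terms add up to at most $1/(m^2-1)\leq1/3$ of its absolute value. So $\theta$ has the sign of $\varepsilon_{k+1}$, and $0<|\theta|<1/m$. It follows that $\floor{m^{n_k+1}z}$ equals $mN$ if $\varepsilon_{k+1}=+1$, and $mN-1$ if $\varepsilon_{k+1}=-1$. The digit of $z$ at position $n_k+1$ is $0$ in the first case and $m-1$ in the second. By (\ref{eq:sign}), it differs from $\varphi_k(n_k+1)$.
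\end{proof}

We can now prove Theorem~\ref{thm:translation}. Adding an element of $\Z[1/b]$ changes only finitely many digits, so it preserves $\RT_b$. If $y\notin\RT_b$, then translation by $y$ sends $0$ outside $\RT_b$.

There remains the case $y\in\RT_b\setminus\Z[1/b]$. Let $(y_n)$ be the digits of $y$, and put
\[
w_n=b-1-y_n,\qquad P_n=\{\varepsilon\in\{-1,+1\}\ ;\ 0\leq w_n+\varepsilon\leq b-1\}.
\]
These sequences are real-time. Since $y\notin\Z[1/b]$, the sequence $(w_n)$ is neither eventually $0$ nor eventually $b-1$, so each sign belongs to infinitely many $P_n$. Apply Lemma~\ref{lem:diagonal} with $m=b$, and let
\[
x=\sum_{n\geq1}(w_n+e_n)b^{-n}.
\]
The sequence $(w_n+e_n)$ is real-time and takes its values in $\{0,\ldots,b-1\}$, so $x\in\RT_b$. On the other hand, $x+y=\floor{y}+1+z$ has the same digits as $z$, and their sequence is none of the $\varphi_k$. This proves the second assertion of the theorem. Taking for $(\varphi_k)$ the family of all real-time sequences of digits, we get $x+y\notin\RT_b$, which completes the proof of the first.

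\section{Signed Digits}\label{sec:signed}

Long carries can be avoided by allowing more digits than necessary, as in \cite{avizienis1961}. This suggests the following class.

\begin{defi}
$\Sg_b$ is the set of numbers $a+\sum_{n\geq1}d_nb^{-n}$, where $a\in\Z$ and $(d_n)$ is a real-time sequence with values in some finite subset of $\Z$.
\end{defi}

Adding or subtracting term by term shows that $\Sg_b$ is a group. We shall identify it with $\RT_b+\RT_b$, then show that it does not depend on $b$, and finally see when signed digits can be turned back into ordinary ones.

\subsection{Two Summands Suffice}

\begin{prop}\label{prop:two}
For every $b\geq2$, we have $\Sg_b=\RT_b+\RT_b=\RT_b-\RT_b$.
\end{prop}

\begin{proof}
Replacing each digit $u_n$ by $b-1-u_n$ shows that $-\RT_b=\RT_b$. Since $\Sg_b$ is a group containing $\RT_b$, we only have to write an arbitrary $x=a+\sum d_nb^{-n}$ of $\Sg_b$ as a difference of two elements of $\RT_b$.

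Let $D$ be an integer bounding all $|d_n|$, and let $B=b^\lambda\geq2D+2$. Grouping the digits $\lambda$ at a time gives $x=a+\sum_jE_jB^{-j}$ with $|E_j|\leq DB$. Write $E_j=q_jB+r_j$, where $q_j=\floor{E_j/B+1/2}$. Then $|q_j|\leq D$ and $|r_j|\leq B/2$. With $f_j=r_j+q_{j+1}$, we get
\[
x=a+q_1+\sum_{j\geq1}f_jB^{-j},\qquad|f_j|\leq B/2+D\leq B-1.
\]
The sequence $(f_j)$ is real-time by Proposition~\ref{prop:blocks}, with $\kappa=\lambda$. Its positive part and its negative part are real-time sequences of digits in base $B$. Hence $x\in\RT_B-\RT_B=\RT_b-\RT_b$.
\end{proof}

In particular, for every power $B$ of $b$, each element of $\Sg_b$ has a real-time expansion in base $B$ whose digits are at most $B-1$ in absolute value.

\subsection{Changing the Base}

To find the digits of a number in base $c$, one multiplies it repeatedly by $c$ and records the overflow. When $c$ divides the base, this multiplication is a cellular automaton; see for instance \cite{kari2012}. With signed digits, no divisibility is needed.

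\begin{prop}\label{prop:change}
Let $b,c\geq2$. Then $\Sg_b\subseteq\Sg_c$. If every prime factor of $c$ divides $b$, then $\RT_b\subseteq\RT_c$.
\end{prop}

\begin{proof}
In both cases we choose a power $B$ of $b$, a finite set $\Gamma\subset\Z$ and functions $q,r:\Gamma\to\Z$ such that, for all $d,d'\in\Gamma$,
\begin{equation}\label{eq:carry}
cd=Bq(d)+r(d)\qquad\text{and}\qquad g(d,d'):=r(d)+q(d')\in\Gamma.
\end{equation}

\begin{itemize}
\item For the first assertion, take $B\geq2c$, $\Gamma=\{-B,\ldots,B\}$ and $q(d)=\floor{cd/B+1/2}$. Then $|q(d)|\leq c$ and $|r(d)|\leq B/2$, so $|g(d,d')|\leq B$.
\item For the second, take $B$ divisible by $c$, $\Gamma=\{0,\ldots,B-1\}$ and $q(d)=\floor{cd/B}$. Then $0\leq q(d)\leq c-1$. The remainder $r(d)$ is a multiple of $c$ with $0\leq r(d)<B$, so $r(d)\leq B-c$ and $0\leq g(d,d')\leq B-1$.
\end{itemize}

Let $x$ belong to $\Sg_b$ in the first case and to $\RT_b$ in the second. Up to an integer, $x=\sum_ju_jB^{-j}$ for a real-time sequence $(u_j)$ over $\Gamma$. Define $A(i,j)$ as in Proposition~\ref{prop:row}, and let $x_i=\sum_{j\geq1}A(i,j)B^{-j}$. By (\ref{eq:carry}),
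\[
cx_i=q(A(i,1))+x_{i+1}.
\]
The numbers $x_i$ are bounded, so
\[
x_0=\sum_{n\geq1}q(A(n-1,1))\,c^{-n}.
\]
The sequence of coefficients is real-time by Proposition~\ref{prop:row}. In the second case, it takes its values in $\{0,\ldots,c-1\}$.
\end{proof}

From now on we write $\Sg$ for the common value of the groups $\Sg_b$. It is closed under division by any integer $t\geq2$, because in base $t$ this division is a shift of the digits. So $\Sg$ is a vector space over $\Q$.

\subsection{Back to Ordinary Digits}

Let $\dist{x}$ denote the distance from $x$ to the nearest integer. The next proposition converts signed digits by looking ahead, a step that also occurs in Theorem~7.5 of \cite{cdm2026}. We include a proof of the form that we need.

\begin{prop}\label{prop:lookahead}
Let $x\in\Sg$ and $b\geq2$. If there is a constant $C$ such that $\dist{b^nx}\geq b^{-Cn}$ for all $n\geq1$, then $x\in\RT_b$.
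\end{prop}

\begin{proof}
Write $x=a+\sum d_nb^{-n}$, with $(d_n)$ real-time and $|d_n|\leq b-1$. For $n\geq0$, let $\theta_n=\sum_{j>n}d_jb^{n-j}$. Then $|\theta_n|\leq1$ and $\theta_n\equiv b^nx\pmod1$. As $x\notin\Z[1/b]$, we have $0<|\theta_n|<1$.

Let $J(n)$ be the least $j>n$ such that $d_j\neq0$. Then
\[
\theta_n=b^{\,n-J(n)}\bigl(d_{J(n)}+\theta_{J(n)}\bigr).
\]
This has two consequences. First, $\theta_n$ has the sign of $d_{J(n)}$. Second, $|\theta_n|\leq b^{\,n+1-J(n)}$, so the hypothesis gives $J(n)\leq(C+1)n+1$ for $n\geq1$.

Put $\eta_n=1$ if $d_{J(n)}<0$, and $\eta_n=0$ otherwise. The fractional part of $b^nx$ is $\theta_n+\eta_n$. Hence the $n$-th digit of $x$ is
\[
b(\theta_{n-1}+\eta_{n-1})-(\theta_n+\eta_n)=d_n+b\eta_{n-1}-\eta_n.
\]
A Turing machine can copy $(d_n)$ to a tape as needed, keeping one head at position $n$ and another at position $J(n)$. Both heads only move to the right. The machine thus prints the first $n$ digits of $x$ in $O(J(n))=O(n)$ moves, and Proposition~\ref{prop:turing} applies.
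\end{proof}

Let us complete the proof of Theorem~\ref{thm:sums}. By Propositions~\ref{prop:two} and~\ref{prop:change}, $\RT_b+\RT_b$ is the vector space $\Sg$, whatever the base. Let $x\in\Sg\setminus\RT_b$. It is irrational, since eventually periodic sequences are real-time. By Proposition~\ref{prop:lookahead}, for every $C$ there are $n\geq1$ and $a\in\Z$ such that $|x-a/b^n|<(b^n)^{-C-1}$. So $x$ is a Liouville number.

\section{Bases and Multipliers}\label{sec:bases}

\subsection{Second Example}

Let $z=\sum_k\varepsilon_k3^{-n_k}$ be given by Lemma~\ref{lem:diagonal} with $m=3$, with both signs allowed everywhere, and with the family of all real-time sequences of ternary digits. Then $z\notin\RT_3$. It does belong to $\Sg$, since its signed ternary digits are real-time.

The digits of $z$ are hard to find in base $3$ because $z$ is extremely close to fractions whose denominators are powers of $3$. But this very fact keeps $z$ away from the fractions whose denominators are powers of $2$. We shall see that $\dist{2^nz}$ is bounded below by a constant multiple of $4^{-n}$, so that $z\in\RT_2$ by Proposition~\ref{prop:lookahead}.

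\subsection{General Case}

For each $m\geq2$, apply Lemma~\ref{lem:diagonal} with $P_n=\{-1,+1\}$ and with the family of all real-time sequences of digits in base $m$. This gives a number
\[
z_m=\sum_{k\geq1}\varepsilon_km^{-n_k}\in\Sg\setminus\RT_m.
\]

\begin{lemma}\label{lem:repulsion}
Let $b,m\geq2$, and let $\rho_k=\sum_{j\leq k}\varepsilon_jm^{-n_j}$ be the partial sums of $z_m$. Let $\mu$ and $\nu\neq0$ be rationals such that none of the numbers $\mu+\nu\rho_k$, for $k\geq1$, belongs to $\Z[1/b]$. Then $\mu+\nu z_m\in\RT_b$.
\end{lemma}

\begin{proof}
The number $x=\mu+\nu z_m$ belongs to the vector space $\Sg$. Let $q$ be a common denominator of $\mu$ and $\nu$. For all $n$ and $k$, the number $b^n(\mu+\nu\rho_k)$ is not an integer, and its denominator divides $qm^{n_k}$. Since $|z_m-\rho_k|\leq2m^{-n_{k+1}}$, we get
\[
\dist{b^nx}\geq\frac{1}{qm^{n_k}}-\frac{2|\nu|b^n}{m^{n_{k+1}}}.
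\]
Given $n\geq1$, take the least $k\geq1$ such that $m^{n_{k+1}-n_k}\geq4q|\nu|b^n$. It exists because $n_{k+1}-n_k$ tends to infinity. For this $k$, we have $\dist{b^nx}\geq1/(2qm^{n_k})$.

If $k=1$, this lower bound is a constant. If $k>1$, the minimality of $k$ and the inequality $n_{k-1}\leq n_k/2$ give
\[
m^{n_k/2}\leq m^{n_k-n_{k-1}}<4q|\nu|b^n.
\]
In both cases $\dist{b^nx}\geq\delta b^{-2n}$, for some $\delta>0$ that does not depend on $n$. So $x$ satisfies the hypothesis of Proposition~\ref{prop:lookahead}.
\end{proof}

We can now prove Theorem~\ref{thm:bases}, beginning with the bases. If every prime factor of $c$ divides $b$, then $\RT_b\subseteq\RT_c$ by Proposition~\ref{prop:change}. Suppose instead that a prime $p$ divides $c$ but not $b$. The partial sum $\rho_k$ of $z_c$ is the quotient by $c^{n_k}$ of an integer congruent to $\pm1$ modulo $c$. Its denominator is therefore divisible by $p$, and $\rho_k\notin\Z[1/b]$. Lemma~\ref{lem:repulsion}, with $\mu=0$ and $\nu=1$, gives $z_c\in\RT_b\setminus\RT_c$.

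Let us turn to the multipliers. The class $\RT_b$ is closed under negation. It is closed under multiplication by $b$, which deletes the first digit. It is also closed under division by a positive integer, since long division by a fixed integer is a finite transducer. If every prime factor of $s$ divides $b$, then $s$ divides a power of $b$, and multiplication by $s/t$ is a composition of these three operations.

Suppose instead that a prime $p$ divides $s$ but not $b$, and let
\[
x=\frac ts+tz_b.
\]
The partial sums $\rho_k$ of $z_b$ lie in $\Z[1/b]$, whereas $t/s$ does not, because $p$ does not divide $t$. So none of the numbers $t/s+t\rho_k$ lies in $\Z[1/b]$, and Lemma~\ref{lem:repulsion} gives $x\in\RT_b$. But $\frac stx=1+sz_b$. If this number were in $\RT_b$, subtracting $1$ and dividing by $s$ would give $z_b\in\RT_b$, which is false. This concludes the proof of Theorem~\ref{thm:bases}.

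\section*{Conclusion}

We end with a few remarks.

\begin{itemize}
\item When $y$ is rational, the proof of Theorem~\ref{thm:translation} uses no cellular automaton: a Turing machine prints the digits of $x$ with a bounded number of moves per digit. The real-time numbers of \cite{hartmanis1965} are therefore not closed under addition either. Our proofs of Theorem~\ref{thm:sums} and of the statement about bases do not carry over to them, because they go through Proposition~\ref{prop:row}.

\item For numbers that are not Liouville numbers, being real-time does not depend on the base. A rational linear combination of real-time numbers, even taken from different bases, is real-time in every base unless it is a Liouville number.

\item The set of bases in which $z_m$ is real-time is known exactly. By Lemma~\ref{lem:repulsion} and Proposition~\ref{prop:change}, $z_m\in\RT_b$ if and only if some prime factor of $m$ does not divide $b$. We have not determined which other sets of bases can occur for a single number.

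\item Our counterexamples are made by diagonalization. They say nothing about another problem of \cite{cdm2026}, that of deciding whether every irrational number read in a column of a group cellular automaton is transcendental.
\end{itemize}

\end{document}
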